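\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\rH{{\mathrm H}}
\def\ra{\rightarrow}
\def\rk{{\rm rk}}
\def\cd{{\rm cd}}
\def\sd{{\rm sd}}
\def\Syl{{\rm Syl}}
\def\Hom{{\rm Hom}}
\def\Ker{{\rm Ker}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}

\begin{document}
\title[Stable cohomology]{Stable cohomology of finite simple groups in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

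\begin{abstract}
We bound the degrees in which a finite group has stable cohomology by the square of the logarithm of its order. We prove Bogomolov's vanishing conjecture for simple groups of Lie type at the defining prime, once this prime exceeds an explicit function of the rank.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $\ell$ and a finite group $G$. In topology, every nonzero class in $\rH^*(G,\Z/\ell^n)$ is detected by some $G$-cover. In birational geometry one may remove divisors from the base of the cover, and many classes disappear. Let $k$ be an algebraically closed field of characteristic $\ne\ell$, let $V$ be a faithful representation of $G$ over $k$, and let $G_K$ be the absolute Galois group of $K=k(V)^G$. Following Bogomolov \cite{bog}, one considers
\begin{itemize}
\item the {\em stable cohomology} $\rH^*_s(G,\Z/\ell^n)$, which is the image of
$$
\rH^*(G,\Z/\ell^n)\ra \rH^*(G_K,\Z/\ell^n);
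$$
\item its {\em unramified} part $\rH^*_{s,nr}(G,\Z/\ell^n)$, formed by the classes with zero residue at all divisorial valuations of $K$.
\end{itemize}
Unramified classes of positive degree obstruct the stable rationality of $V/G$. Bogomolov and Tschinkel \cite{bt} showed that, over $\bar{\F}_p$, all unramified classes of function fields in degree $\ge2$ come from such classes on nilpotent groups of class two. Simple groups are expected to lie at the opposite extreme. Bogomolov's conjecture, in the form of \cite[Conjecture 1.1]{bpt}, predicts that
$$
\rH^i_{s,nr}(G,\Z/\ell)=0,\quad \text{for } G \text{ simple and } i>0.
$$

For groups of Lie type in characteristic $p$, Bogomolov, Petrov, and Tschinkel \cite{bpt} treated the primes $\ell\ne p$, apart from some primes $\ell\le5$ in types $F$ and $E$. The case $\ell=p$ was left open. We settle it for all but finitely many $p$ in each type, and in a stronger form:

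\begin{thmA}
Let $G$ be a finite simple group of Lie type over a field of characteristic $p$. Let $r$ be the rank and $h$ the Coxeter number of the ambient algebraic group, and put
$$
b:=r\,h\,\lceil\log_2h\rceil.
$$
If $p>2b$ then
$$
\rH^i_s(G,\Z/p^n)=0,\quad\text{for all } i,n\ge1.
$$
If $p>4b$ then every continuous homomorphism $G_K\ra G$, for an arbitrary field $K$, kills $\rH^i(G,\Z/p^n)$ for all $i,n\ge 1$.
\end{thmA}

The bound does not involve the size of the finite field. Together with \cite{bpt}, the theorem gives the conjecture, in all degrees and at all primes, for every classical simple group of characteristic $p>2b$.

The main ingredient is a general bound on degrees:

\begin{thmB}
Let $G$ be a finite group whose $\ell$-Sylow subgroup has order $\ell^m$ and nilpotency class $c$. Let $K$ be a field of characteristic $\ne\ell$ containing all roots of unity of $\ell$-power order, and let $M$ be a finite $\ell$-primary $G$-module. Then every continuous homomorphism $G_K\ra G$ kills $\rH^i(G,M)$ for
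$$
i>cm.
$$
In particular, stable cohomology vanishes in degrees $>m^2$.
\end{thmB}

The standard bound is $i>\dim(V)$, where $V$ is a faithful representation of the Sylow subgroup. It can be as large as $\ell^{(m-1)/2}$, already for $c=2$, and by \cite{km} nothing is gained by compressing $V$. The bound in Theorem B is independent of $\ell$. This is what makes it possible to compare it with Quillen's vanishing range \cite{quillen}, which grows linearly with the characteristic: for large $p$, the cohomology of a group of Lie type begins only after its stable cohomology has ended.

The conjecture is known in degree two \cite{bmp}, \cite{kun}, and for alternating groups \cite{bp}. Classes killed by all Galois representations are Serre's {\em negligible} classes \cite[\S 26]{gms}. Negligibility in degree two is studied in \cite{ms}, and in large degrees in \cite{gm}, \cite{gmoss}. We do not prove the full conjecture, and we make no claim about the rationality of $V/G$. Among the questions that remain are these:

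\begin{itemize}
\item Can $b$ be replaced by a linear function of $h$? The condition $p>h$ does not suffice, see Example~\ref{exam:small}.
\item For small $p$ there are nonzero stable classes of positive degree. Are all of them ramified?
\item For large $p$, can $k(V)^G$ have unramified classes modulo $p$ which do not come from the cohomology of $G$?
\item Does Theorem B hold with $c$ replaced by an absolute constant?
\end{itemize}

The paper is arranged as follows. Section~\ref{sect:stable} introduces a dimension which controls stable cohomology with arbitrary coefficients. In Section~\ref{sect:abelian} we estimate its growth in extensions with abelian kernel and prove Theorem B. Section~\ref{sect:lie} concerns the Sylow subgroups and the low-degree cohomology of groups of Lie type. Theorem A is proved in Section~\ref{sect:main}, up to the passage to arbitrary fields, which is carried out in Section~\ref{sect:fields}.

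\section{Stable cohomology}
\label{sect:stable}

Homomorphisms and cochains of profinite groups are always continuous. For a finite abelian $\ell$-group $A$, we write $\rk(A)$ for its minimal number of generators. We denote by $\mathcal K_\ell$ the class of fields of characteristic $\ne\ell$ which contain all roots of unity of $\ell$-power order.

\begin{defn}
\label{defn:sd}
Let $\rho:\Gamma\ra G$ be a homomorphism from a profinite group to a finite group. Let $\cd_\ell(\rho)$ be the least $d\in\{0,1,\ldots,\infty\}$ such that
$$
\rho^*:\rH^i(G,M)\ra\rH^i(\Gamma,M)
$$
is zero for all $i>d$ and all finite $\ell$-primary $G$-modules $M$. The {\em stable dimension} of $G$ is
$$
\sd_\ell(G):=\sup\,\{\,\cd_\ell(\rho)\mid K\in\mathcal K_\ell,\ \rho:G_K\ra G\,\}.
$$
\end{defn}

The first notion is the profinite version of Grant's cohomological dimension of a homomorphism, see \cite{dd}. Since $k(V)^G\in\mathcal K_\ell$, we have
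$$
\rH^i_s(G,\Z/\ell^n)=0,\quad\text{for } i>\sd_\ell(G).
$$
Nontrivial coefficients are needed for the induction in Section~\ref{sect:abelian}, even if one is only interested in this consequence.

\begin{lemm}
\label{lemm:sylow}
For every subgroup $H\subseteq G$ we have $\sd_\ell(H)\le\sd_\ell(G)$. Equality holds for an $\ell$-Sylow subgroup $H=\Syl_\ell(G)$.
\end{lemm}

\begin{proof}
Let $M$ be a finite $\ell$-primary $H$-module and $M'$ the coinduced $G$-module. By Shapiro's lemma, the composition
$$
\rH^i(G,M')\ra\rH^i(H,M')\ra\rH^i(H,M)
$$
is bijective. Hence a homomorphism $G_K\ra H$ which kills $\rH^i(G,M')$ also kills $\rH^i(H,M)$. This gives the inequality.

Given $\rho:G_K\ra G$, let $G_L\subseteq G_K$ be the preimage of an $\ell$-Sylow subgroup of $\rho(G_K)$. Its index is prime to $\ell$, so restriction to $G_L$ is injective on cohomology with $\ell$-primary coefficients. Moreover, $L\in\mathcal K_\ell$, and $\rho|_{G_L}$ factors through an $\ell$-Sylow subgroup of $G$. Thus $\cd_\ell(\rho)\le\sd_\ell(\Syl_\ell(G))$.
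\end{proof}

Let $Q$ be a finite group, let $R=\Z/\ell^n$, and let
$$
\cdots\ra P_1\stackrel{\partial}{\ra}P_0\stackrel{\varepsilon}{\ra}R\ra0
$$
be a resolution by finitely generated free $R[Q]$-modules. For $a\ge0$, define $\Omega$ by the exact sequence
\begin{equation}
\label{eqn:omega}
0\ra\Omega\ra P_a\ra\cdots\ra P_0\ra R\ra0,
\end{equation}
and let
$$
\kappa_{a+1}\in\rH^{a+1}(Q,\Omega)
$$
be the image of $1\in \rH^0(Q,R)$ under the iterated connecting homomorphism. The sequence \eqref{eqn:omega} splits over $R$. Hence, for a homomorphism $\rho:\Gamma\ra Q$ and a finite $R[\Gamma]$-module $M$, we get an exact sequence of $\Gamma$-modules
\begin{multline*}
0\ra M\ra\Hom_R(P_0,M)\ra\cdots\\
\cdots\ra\Hom_R(P_a,M)\ra\Hom_R(\Omega,M)\ra0.
\end{multline*}
By the compatibility of cup products with connecting homomorphisms, its iterated connecting homomorphism is
\begin{equation}
\label{eqn:cup}
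\rH^{i-a-1}(\Gamma,\Hom_R(\Omega,M))\ra\rH^i(\Gamma,M),\qquad
\beta\mapsto\pm\,\rho^*(\kappa_{a+1})\cup\beta.
\end{equation}
We write $P_{\le a}$ for the complex $P_a\ra\cdots\ra P_0$. The next lemma is a form of the universality of the Berstein--\v{S}varc class, see \cite{dr}.

\begin{lemm}
\label{lemm:skeleton}
Assume that $\cd_\ell(\rho)\le a$. Then the map to hypercohomology
$$
\varepsilon^*:\rH^i(\Gamma,M)\ra\mathbb H^i(\Gamma,\Hom_R(P_{\le a},M))
$$
is injective, for all $i$ and all finite $R[\Gamma]$-modules $M$.
\end{lemm}

\begin{proof}
The cone of $M\ra\Hom_R(P_{\le a},M)$ is quasi-isomorphic to the module $\Hom_R(\Omega,M)$, placed in degree $a$. Hence the kernel of $\varepsilon^*$ is the image of \eqref{eqn:cup}. By assumption, $\rho^*(\kappa_{a+1})=0$.
\end{proof}

Note that the action of $\Gamma$ on $M$ is not required to factor through $Q$.

\section{Extensions with abelian kernel}
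\label{sect:abelian}

The only property of Galois groups used in this section is the following one.

\begin{lemm}
\label{lemm:kummer}
Let $L\in\mathcal K_\ell$. For every character $\chi:G_L\ra\Q_\ell/\Z_\ell$ there is a homomorphism $\psi:G_L\ra\Z_\ell$ with $\Ker(\psi)\subseteq\Ker(\chi)$.
\end{lemm}

\begin{proof}
By Kummer theory, the fixed field of $\Ker(\chi)$ is $L(\sqrt[\ell^n]{u})$, for some $n$ and some $u\in L^\times$. The action of $G_L$ on a compatible system of $\ell$-power roots of $u$ defines $\psi:G_L\ra\Z_\ell(1)\simeq\Z_\ell$.
\end{proof}

For an abelian $\ell$-group $A$, such lifts show that $\sd_\ell(A)\le\rk(A)$, as in \cite{bog}. Lifting characters on all open subgroups is also the basis of the work of De Clercq and Florence \cite{dcf}. When $A$ is a normal subgroup of $G$, the difficulty is that the lifts cannot be chosen compatibly with the action of $G/A$. We will interpolate between their conjugates, changing one character at a time. Each change costs one dimension, rather than $\rk(A)$.

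\begin{thm}
\label{thm:extension}
Let $G$ be a finite $\ell$-group and $A\subseteq G$ an abelian normal subgroup. Then
$$
\sd_\ell(G)\le\rk(A)+2\,\sd_\ell(G/A).
$$
\end{thm}

We fix the notation for the proof. Let $K\in\mathcal K_\ell$, put $\Gamma=G_K$, and let $\rho:\Gamma\ra G$ be a homomorphism; we have to bound $\cd_\ell(\rho)$. By Lemma~\ref{lemm:sylow}, replacing $G$ by $\rho(\Gamma)$ and $A$ by $A\cap\rho(\Gamma)$ does not increase the right side. So we may assume that $\rho$ is surjective. Put
$$
Q:=G/A,\qquad t:=\rk(A),\qquad a:=\sd_\ell(Q).
$$
We may also assume that $t\ge1$ and $a<\infty$. We have open normal subgroups
$$
N:=\Ker(\rho)\ \subset\ N':=\rho^{-1}(A)\ \subseteq\ \Gamma,
$$
with $N'/N=A$ and $\Gamma/N'=Q$. The group $Q$ acts on characters of $N'$ by conjugation. Finally, we fix a finite $\ell$-primary $G$-module $M$, and put $R=\Z/\ell^n$, where $n\ge1$ and $\ell^nM=0$.

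\begin{lemm}
\label{lemm:flag}
There exist homomorphisms $\psi_1,\ldots,\psi_t:N'\ra\Z_\ell$ such that
$$
\Ker(g_1\psi_1)\cap\cdots\cap\Ker(g_t\psi_t)\subseteq N,\quad\text{for all } g_1,\ldots,g_t\in Q.
$$
\end{lemm}

\begin{proof}
Put $\hat A=\Hom(A,\Q_\ell/\Z_\ell)$. The $\ell$-group $Q$ acts on $\hat A/\ell\hat A\simeq\F_\ell^t$ by unitriangular matrices, in a suitable basis. Lift this basis to $\chi_1,\ldots,\chi_t\in\hat A$. Then
$$
g\chi_u-\chi_u\in\langle\chi_1,\ldots,\chi_{u-1}\rangle+\ell\hat A,\quad\text{for all } g\in Q \text{ and all } u.
$$
Hence, for arbitrary $g_1,\ldots,g_t\in Q$, the characters $g_1\chi_1,\ldots,g_t\chi_t$ generate $\hat A/\ell\hat A$, and thus $\hat A$. Viewed as characters of $N'$, they have common kernel $N$. It remains to apply Lemma~\ref{lemm:kummer} to each $\chi_u$, over the fixed field of $N'$.
\end{proof}

Let $E_\bullet\ra R$ be the standard resolution, with $E_j=R[Q^{j+1}]$, and put
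$$
P_\bullet:=E_\bullet\otimes_R\cdots\otimes_RE_\bullet\qquad(t\text{ factors}),
$$
with the diagonal action of $Q$. This is again a resolution of $R$. The module $P_j$ has an $R$-basis consisting of the {\em $j$-cells}
$$
e=(\sigma_1,\ldots,\sigma_t),\qquad\sigma_u\in Q^{j_u+1},\qquad j_1+\cdots+j_t=j.
$$
The group $Q$ permutes the cells freely. The boundary $\partial e$ is a signed sum of cells obtained by deleting one entry from one of the $\sigma_u$. To each cell we attach the closed normal subgroup
$$
H(e):=\bigcap_{u=1}^t\ \bigcap_{g\in\sigma_u}\Ker(g\psi_u)
$$
of $N'$, where $g$ runs over the entries of $\sigma_u$.

\begin{lemm}
\label{lemm:cells}
Let $e$ be a $j$-cell. Then:
\begin{enumerate}
\item $H(e)\subseteq N$.
\item $N'/H(e)\simeq\Z_\ell^s$, for some $s\le t+j$.
\item $H(\gamma e)=\gamma H(e)\gamma^{-1}$, for all $\gamma\in\Gamma$.
\item $H(e)\subseteq H(e')$, for every cell $e'$ occurring in $\partial e$.
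\end{enumerate}
\end{lemm}

\begin{proof}
Each $\sigma_u$ has at least one entry, so (1) follows from Lemma~\ref{lemm:flag}. The total number of entries is $t+j$, so $N'/H(e)$ is a closed subgroup of $\Z_\ell^{t+j}$. This gives (2). The remaining properties hold by definition.
\end{proof}

We now realize the cohomology of all the groups $N'/H(e)$ inside a single complex. Let $C^i$ be the $R$-module of continuous maps $\phi:\Gamma^{i+1}\ra M$ such that
$$
\phi(yx_0,\ldots,yx_i)=y\,\phi(x_0,\ldots,x_i),\quad\text{for all } y\in N',
$$
with the usual differential $\delta$ of homogeneous cochains. The formula
$$
(\gamma\phi)(x_0,\ldots,x_i):=\gamma\,\phi(\gamma^{-1}x_0,\ldots,\gamma^{-1}x_i)
$$
defines an action of $\Gamma$ on $C^\bullet$ which factors through $Q$. For a closed subgroup $H\subseteq N$ which is normal in $N'$, let
$$
C^\bullet_H\subseteq C^\bullet
$$
be the subcomplex of maps which depend only on the cosets $Hx_0,\ldots,Hx_i$. We have $\gamma C^\bullet_H=C^\bullet_{\gamma H\gamma^{-1}}$, and $C^\bullet_{H'}\subseteq C^\bullet_H$ whenever $H\subseteq H'$.

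\begin{lemm}
\label{lemm:acyclic}
For every $j$-cell $e$, the complex $C^\bullet_{H(e)}$ is exact in all degrees $>t+j$.
\end{lemm}

\begin{proof}
Put $\Lambda=N'/H(e)$ and $X=H(e)\backslash\Gamma$. Since $H(e)\subseteq N$, the group $\Lambda$ acts on $M$, and $C^i_{H(e)}$ consists of the continuous $\Lambda$-equivariant maps $X^{i+1}\ra M$. The left $\Lambda$-space $X$ is a finite disjoint union of copies of $\Lambda$. Thus there are continuous equivariant maps $\Lambda\ra X\ra\Lambda$ with composition the identity. The other composition, $X\ra X$, induces on cochains a map homotopic to the identity, by the prism formula. Hence $C^\bullet_{H(e)}$ computes $\rH^*(\Lambda,M)$. By Lemma~\ref{lemm:cells}, the cohomological dimension of $\Lambda$ is at most $t+j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $d>t+2a$ and $\alpha\in\rH^d(G,M)$. Inflating a homogeneous cocycle for $\alpha$, we get a $Q$-invariant cocycle $z\in C^d_N$. By Lemma~\ref{lemm:cells}(1), it lies in $C^d_{H(e)}$ for every cell $e$.

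We use the method of acyclic carriers to construct $R[Q]$-linear maps
$$
w_j:P_j\ra C^{d-1-j},\qquad0\le j\le a,
$$
such that $w_j(e)\in C^\bullet_{H(e)}$ for all $j$-cells $e$, and
\begin{equation}
\label{eqn:homotopy}
\delta\circ w_0=\varepsilon\cdot z,\qquad\delta\circ w_j=w_{j-1}\circ\partial\quad(j\ge1).
\end{equation}
Assume that $w_0,\ldots,w_{j-1}$ are given, and let $e$ be a $j$-cell. Put $z_e:=z$ if $j=0$, and $z_e:=w_{j-1}(\partial e)$ otherwise. By Lemma~\ref{lemm:cells}(4), we have
$$
z_e\in C^{d-j}_{H(e)}.
$$
It is a cocycle, by \eqref{eqn:homotopy} and the identities $\varepsilon\partial=0$, $\partial\partial=0$. Since $j\le a$,
$$
d-j>t+2a-j\ge t+j.
$$
By Lemma~\ref{lemm:acyclic}, there is an element $w_j(e)\in C^{d-1-j}_{H(e)}$ with coboundary $z_e$. We make this choice for one cell in each $Q$-orbit and extend equivariantly, which is possible since the action on cells is free. By Lemma~\ref{lemm:cells}(3), the required properties then hold for all $j$-cells.

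Exchanging the variables identifies $\Hom_{R[Q]}(P_j,C^i)$ with the module of homogeneous $i$-cochains of $\Gamma$ with values in $\Hom_R(P_j,M)$. Hence the double complex
$$
\Hom_{R[Q]}(P_{\le a},C^\bullet)
$$
computes $\mathbb H^*(\Gamma,\Hom_R(P_{\le a},M))$, and $\varepsilon\cdot z$ represents $\varepsilon^*(\rho^*(\alpha))$. By \eqref{eqn:homotopy}, this cocycle is the total coboundary of $\sum_{j=0}^a\pm w_j$, for suitable signs. Lemma~\ref{lemm:skeleton}, applied to $\Gamma\ra Q$, shows that $\rho^*(\alpha)=0$.
\end{proof}

\begin{coro}
\label{coro:series}
Let $G$ be a finite $\ell$-group and
$$
1=G_0\subseteq G_1\subseteq\cdots\subseteq G_s=G
$$
a series of normal subgroups of $G$ with abelian successive quotients. Then
$$
\sd_\ell(G)\le\sum_{j=0}^{s-1}2^j\,\rk(G_{j+1}/G_j).
$$
\end{coro}

\begin{proof}
Induction on $s$, applying Theorem~\ref{thm:extension} with $A=G_1$.
\end{proof}

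\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lemm:sylow}, we may assume that $G$ is a nontrivial $\ell$-group. Let $s$ be its derived length. The $j$-th derived subgroup lies in the $2^j$-th term of the lower central series, so that $2^{s-1}\le c$. The ranks of the quotients of the derived series add up to at most $m$. Corollary~\ref{coro:series} gives $\sd_\ell(G)\le cm$.
\end{proof}

\begin{exam}
The universal spaces of \cite{bt} are built from central extensions
$$
1\ra Z\ra G^c\ra G^a\ra1
$$
of finite abelian $\ell$-groups. For these,
$$
\sd_\ell(G^c)\le\rk(Z)+2\,\rk(G^a).
$$
For the Heisenberg group of order $\ell^{2g+1}$, taking $A$ maximal abelian gives the bound $3g+1$. Its smallest faithful representation over $k$ has dimension $\ell^g$.
\end{exam}

\section{Groups of Lie type}
\label{sect:lie}

Let $p\ge5$ be a prime and $q=p^f$. Let $\mathbf G$ be an absolutely almost simple, simply connected algebraic group over $\F_q$, not necessarily split. Every finite simple group of Lie type in characteristic $p$ is the quotient of such a group $\mathbf G(\F_q)$ by its center, which has order prime to $p$. We refer to \cite{carter} for the structure theory.

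Fix a Borel subgroup $\mathbf T\ltimes\mathbf U$ defined over $\F_q$, and put
$$
T:=\mathbf T(\F_q),\qquad U:=\mathbf U(\F_q).
$$
Then $U$ is a $p$-Sylow subgroup of $\mathbf G(\F_q)$. Let $\Phi$ be the root system of $\mathbf G$ over $\bar\F_p$, of rank $r$ and Coxeter number $h$. The positive roots have heights $1,\ldots,h-1$, and at most $r$ of them have any given height. The Frobenius acts on $\Phi$ by a diagram automorphism $\tau$.

Let $\mathbf U_j\subseteq\mathbf U$ be generated by the root subgroups of height $\ge j$, and put $U_j:=\mathbf U_j(\F_q)$. We have
$$
U_1=U,\qquad U_h=1,\qquad[U_i,U_j]\subseteq U_{i+j}.
$$
By Lang's theorem, $U_j/U_{j+1}$ is the group of $\F_q$-points of $\mathbf U_j/\mathbf U_{j+1}$. The latter is a vector space, on which $\mathbf T$ acts through the roots of height $j$. In particular, $|U_j/U_{j+1}|\le q^r$.

\begin{prop}
\label{prop:upper}
We have
$$
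\sd_p(U)\le f\,r\,(h-1)\,\lceil\log_2h\rceil.
$$
\end{prop}

\begin{proof}
Put $s=\lceil\log_2h\rceil$ and $h_j=\lceil h/2^j\rceil$, so that $h_0=h$ and $h_s=1$. Consider the series $G_j:=U_{h_j}$. Since $2h_{j+1}\ge h_j$, the group $G_{j+1}/G_j$ is abelian. It is a subgroup of $U/U_{h_j}$, so its rank is at most $fr(h_j-1)$. Now use Corollary~\ref{coro:series} and the inequality $2^j(h_j-1)\le h-1$.
\end{proof}

\begin{rema}
The group $(\Z/p)^t$ has stable dimension $t$, since the symbol of the variables in $\C((x_1))\cdots((x_t))$ is nonzero modulo $p$. By Lemma~\ref{lemm:sylow}, the stable dimension of $\SL_n(\F_q)$ is at least $f\lfloor n^2/4\rfloor$. Thus the proposition is optimal up to a factor $O(\log n)$ in this case.
\end{rema}

The next result, and its proof, go back to Quillen \cite{quillen}; see also \cite{fried}, \cite{hiller}, and \cite{bnp} for sharper ranges. We include an argument which covers the twisted groups as well.

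\begin{prop}
\label{prop:lower}
For all $n\ge1$ we have
$$
\rH^i(\mathbf G(\F_q),\Z/p^n)=0,\quad\text{for }\ 0<i<f(p-1)/2.
$$
\end{prop}

\begin{proof}
By induction on $n$ we may assume that $n=1$, and then extend the coefficients to $\bar\F_p$. Restriction embeds $\rH^i(\mathbf G(\F_q),\bar\F_p)$ into $\rH^i(U,\bar\F_p)^T$. Assume that this space is nonzero, for some $i>0$.

The order of $T$ is prime to $p$. By the Hochschild--Serre spectral sequences of the central series $(U_j)$, every character of $T$ occurring in $\rH^i(U,\bar\F_p)$ occurs in $\rH^i(W,\bar\F_p)$, where
$$
W:=\bigoplus_jU_j/U_{j+1}.
$$
The cohomology ring of the elementary abelian group $W$ is generated by two copies of $\Hom(W,\bar\F_p)$, in degrees one and two. The characters of $T$ in $W\otimes_{\F_p}\bar\F_p$ have the form $p^e\alpha$, with $e\ge 0$ and $\alpha$ a positive root. We obtain positive roots $\alpha_1,\ldots,\alpha_v$, with $1\le v\le i$, and exponents $e_1,\ldots,e_v$ such that
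\begin{equation}
\label{eqn:weight}
p^{e_1}\alpha_1+\cdots+p^{e_v}\alpha_v\quad\text{is trivial on } T.
\end{equation}

Let $J$ be the smallest $\tau$-stable set of simple roots containing the supports of all $\alpha_j$, and let $\Phi_J$ be the root system it spans. Let $\lambda$ be the sum of the coroots of the highest roots of the irreducible components of $\Phi_J$. This cocharacter is $\tau$-invariant, so that $\lambda(\F_q^\times)\subseteq T$. We have
$$
\langle\alpha,\lambda\rangle\in\{0,1,2\},\quad\text{for all positive } \alpha\in\Phi_J.
$$
Some $\beta\in J$ has $\langle\beta,\lambda\rangle>0$. A root in the $\tau$-orbit of $\beta$ lies in the support of some $\alpha_j$. Hence the integers $m_j:=\langle\alpha_j,\lambda\rangle$ are not all zero. Evaluating \eqref{eqn:weight} on $\lambda(\F_q^\times)$, we find
$$
m_1p^{e_1}+\cdots+m_vp^{e_v}\equiv0\pmod{q-1}.
$$

A nonempty sum of powers of $p$ which is divisible by $q-1$ has at least $f(p-1)$ terms. Indeed, take the exponents modulo $f$, and replace $p$ equal terms by the next power as long as possible. This preserves the residue modulo $q-1$ and does not increase the number of terms. The result is the base $p$ expansion of an integer between $1$ and $q-1$, which must be $q-1$. We conclude that
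$$
2i\ge m_1+\cdots+m_v\ge f(p-1).\qedhere
$$
\end{proof}

\section{Main theorem}
\label{sect:main}

We keep the notation of Section~\ref{sect:lie} and put $b=rh\lceil\log_2h\rceil$. Since $b\ge2$, the condition $p>2b$ forces $p\ge5$ and excludes the Suzuki and Ree groups. Theorem A is therefore contained in the following statement.

\begin{thm}
\label{thm:main}
Let $G$ be the quotient of $\mathbf G(\F_q)$ by a central subgroup, $K$ a field, and $\rho:G_K\ra G$ a homomorphism. Assume that
\begin{enumerate}
\item $p>2b$ and $K\in\mathcal K_p$, or
\item $p>4b$.
\end{enumerate}
Then
$$
\rho^*:\rH^i(G,\Z/p^n)\ra\rH^i(G_K,\Z/p^n)
$$
is zero, for all $i,n\ge1$.
\end{thm}

\begin{proof}
The groups $G$ and $\mathbf G(\F_q)$ have the same $p$-Sylow subgroup and the same cohomology with coefficients in $\Z/p^n$. By Lemma~\ref{lemm:sylow} and Proposition~\ref{prop:upper},
$$
\sd_p(G)\le fb-1.
$$
By Proposition~\ref{prop:lower}, we may assume that $i\ge f(p-1)/2$.

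In the first case, $i\ge fb>\sd_p(G)$, and we are done. In the second case,
$$
i\ge2fb>2\,\sd_p(G)+1,
$$
and we apply Proposition~\ref{prop:fields} below.
\end{proof}

For the primes different from $p$ we quote:

\begin{thm}\cite[Theorem 1.4]{bpt}
\label{thm:bpt}
Let $G$ be a finite quasi-simple group of Lie type in characteristic $p$, and let $\ell\ne p$ be a prime. Assume that $\ell>3$ in types $F_4,E_6,E_7$, and that $\ell>5$ in type $E_8$. Then $\rH^i_{s,nr}(G,\Z/\ell)=0$, for all $i>0$ and all ground fields $k$.
\end{thm}

Combining it with Theorem~\ref{thm:main}, applied to $K=k(V)^G$, we obtain:

\begin{coro}
\label{coro:conj}
Let $G$ be a finite simple group of Lie type in characteristic $p>2b$. If $G$ is linear, unitary, symplectic, orthogonal, or of type $G_2$, then
$$
\rH^i_{s,nr}(G,\Z/\ell)=0,\quad\text{for all } i>0 \text{ and all } \ell.
$$
In the other types this holds for all $\ell>5$.
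\end{coro}

For instance, Bogomolov's conjecture holds for $\PSL_n(\F_q)$, for every power $q$ of a prime $p>2n(n-1)\lceil\log_2n\rceil$. The lower bound on $p$ in Theorem~\ref{thm:main} has to grow at least linearly with $h$:

\begin{exam}
\label{exam:small}
Let $G=\SL_h(\F_p)$, with $h=p-1$. We claim that
$$
\rH^{h-1}_s(G,\Z/p)\ne0.
$$
Let $D\subset\F_p^h$ be a line. Its stabilizer is
$$
S=A\rtimes\GL_{h-1}(\F_p),\qquad A=\Hom(\F_p^h/D,D).
$$
The second factor acts on $\wedge^{h-1}A$ by $\det^{-h}=1$. The projection $S\ra A$ is a $1$-cocycle, and its $(h-1)$-st cup power gives a class
$$
\theta\in\rH^{h-1}(S,\wedge^{h-1}A)\simeq\rH^{h-1}(S,\Z/p).
$$
Its restriction to $A$ is $(h-1)!$ times the product of a basis of $\rH^1(A,\Z/p)$, so it is nonzero in stable cohomology. The only line fixed by $A$ is $D$, and transfers from proper subgroups of $A$ vanish. By the double coset formula, the transfer of $\theta$ to $G$ has the same restriction to $A$ as $\theta$. This proves the claim.
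\end{exam}

\section{Reduction to fields with roots of unity}
\label{sect:fields}

It remains to remove the hypothesis $K\in\mathcal K_\ell$.

\begin{prop}
\label{prop:fields}
Let $\ell$ be an odd prime, $G$ a finite group, $K$ an arbitrary field, and $\rho:G_K\ra G$ a homomorphism. Then
$$
\cd_\ell(\rho)\le2\,\sd_\ell(G)+1.
$$
\end{prop}

\begin{proof}
If $K$ has characteristic $\ell$ then $\cd_\ell(G_K)\le1$, see \cite[II.2.2]{serre}. Otherwise, let $L$ be obtained from $K$ by adjoining all roots of unity of $\ell$-power order. Then ${\rm Gal}(L/K)$ is a closed subgroup of $\Z_\ell^\times$, and has $\ell$-cohomological dimension at most one. For $\ell$-primary coefficients, the Hochschild--Serre filtration on the cohomology of $G_K$ therefore has $F^2=0$. Its term $F^1$ is the kernel of restriction to $G_L$. As the filtration is multiplicative, the cup product of two classes vanishing on $G_L$ is zero.

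Put $a=\sd_\ell(G)$, and let $\alpha\in\rH^i(G,M)$, with $i\ge2a+2$ and $M$ a finite module over $R[G]$, $R=\Z/\ell^n$. We use \eqref{eqn:cup} with $\Gamma=Q=G$. The $G$-modules $\Hom_R(P_j,M)$ have no higher cohomology, so this map is bijective, and
$$
\alpha=\kappa_{a+1}\cup\beta,\quad\text{for some }\ \beta\in\rH^{i-a-1}(G,\Hom_R(\Omega,M)).
$$
Both factors have degree $>a$. Since $L\in\mathcal K_\ell$, both vanish on $G_L$. Hence $\rho^*(\alpha)=0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end with a consequence for general linear groups in characteristic $p$; it applies, in particular, to images of semisimple Galois representations.

\begin{coro}
For every $n$ there is a constant $p_0(n)$ with the following property. Let $p>p_0(n)$, and let $G\subset\GL_n(\bar\F_p)$ be a finite subgroup without nontrivial normal $p$-subgroups. Then every class of positive degree in $\rH^*(G,\Z/p)$ is negligible, i.e., killed by all homomorphisms $G_K\ra G$, for all fields $K$.
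\end{coro}

\begin{proof}
By Larsen and Pink \cite[Theorem 0.2]{lp}, there are normal subgroups $G''\subseteq G'$ of $G$ such that $(G:G')$ is bounded in terms of $n$, the order of $G''$ is prime to $p$, and $G'/G''$ is a product of finite simple groups $S_j$ of Lie type in characteristic $p$. The $p$-Sylow subgroup of $S_j$ is a subquotient of the unitriangular group in $\GL_n$, so its nilpotency class is less than $n$. This bounds the rank and the Coxeter number of $S_j$ in terms of $n$.

For large $p$, Theorem~\ref{thm:main} applies to every $S_j$. Since
$$
\rH^*(G',\Z/p)=\bigotimes_j\rH^*(S_j,\Z/p),
$$
all classes of positive degree on $G'$ are negligible. For large $p$, the preimage of $G'$ in $G_K$ has index prime to $p$, and restriction to it is injective on cohomology.
\end{proof}

\end{document}
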